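# ANOMALOUS EXPONENTS OF MACROSCOPIC FRICTION LAWS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

*We determine the macroscopic friction at high pulling speed for a family of stable states of the two spring-block models of Burridge and Knopoff. On a state with $m$ excited normal modes, a mesoscopic law $v^{-\alpha}$ gives a macroscopic law with exponent $\min(\alpha,1+m/2)$, and we find the prefactor. A train of $N$ blocks with $2N+1$ prime has such states for every divisor $m$ of $N$. When all modes are excited, every power law is reproduced up to a factor $1+O(1/N)$. The chain driven by an upper bar, started from rest, selects $m=1$ outside a discrete set of couplings.*

---

Burridge and Knopoff [1] modeled a fault as a chain of blocks and springs pulled over a frictional surface. With velocity-weakening friction, these chains show stick-slip events of many sizes [2,3]. De Sousa Vieira and Herrmann [4] asked whether the mean force needed to pull a chain follows the same law as the friction on one block. In their simulations Coulomb's law was always reproduced, while three velocity-weakening laws were reproduced only in special cases.

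Two points were left unsettled in [4], both concerning the law $v^{-2}$ of Schmittbuhl, Vilotte and Roux [5]. For the chain driven by an upper bar, the macroscopic force followed a different power law, whose exponent was not identified. For the chain pulled at one end, the law seemed to be reproduced at high speed, but the statistical errors prevented a decision.

Later work includes a renormalization approach to velocity weakening [6] and analytical studies of the stick-slip cycle of one block [7,8]. For chains, the stability of uniform oscillations [9] and the coexistence of localized states [10] have been studied numerically. We know of no determination of the high-speed law of a chain. Here we derive it and find that it depends on the state of the chain through one integer, the number of excited modes. The proof combines the classical method of averaging, a comparison argument from the theory of monotone operators [11], and a theorem of Schmidt [12].

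We use the dimensionless models of [4]. Let $U_j$ be the displacement of block $j=1,\dots,N$ and $\nu$ the pulling speed. Put $x_j=U_j-\nu t$ and $v_j=\dot U_j$. Both models have the form

$$\ddot x+Kx=-f,\qquad f_j=\Phi(v_j)-r_j,\qquad v_j\ge0,\quad r_j\ge0,\quad r_jv_j=0. \tag{1}$$

The reaction $r_j$ holds a block at rest and, as in [4], forbids backward motion. The matrix $K$ is positive definite. In the *train model*,

$$(Kx)_j=2x_j-x_{j+1}-x_{j-1},\qquad x_0=0,\quad x_{N+1}=x_N .$$

In the model with an upper bar, the *BK model*,

$$(Kx)_j=x_j+l^2(2x_j-x_{j+1}-x_{j-1}),\qquad x_0=x_1,\quad x_{N+1}=x_N .$$

The *mesoscopic* force $\Phi$ is Lipschitz and nonincreasing on $[0,\infty)$, with $\Phi(0)=1$. Either $\Phi(v)\sim Bv^{-\alpha}$ as $v\to\infty$, with $B,\alpha>0$, or $\Phi$ vanishes for large $v$, in which case we set $\alpha=\infty$. Equation (1) is a Lipschitz perturbation of a maximal monotone evolution, so every initial state with $v_j\geq0$ has a unique, locally Lipschitz solution [11].

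The driving mechanism applies the force $F=-\sum_j(Kx)_j$. The *macroscopic* force is

$$\overline F=\lim_{t\to\infty}\frac1{Nt}\int_0^tF\,dt'. \tag{2}$$

If the limit does not exist, our statements hold for both the upper and the lower limit.

## (a) Constant friction force

Let $e_k$ be orthonormal eigenvectors of $K$, with eigenvalues $\omega_k^2$, and put $z_k=e_k\cdot\dot x+i\omega_k\,e_k\cdot x$. Then

$$\dot z_k=i\omega_kz_k-e_k\cdot f,\qquad v_j=\nu+\sum_ke_k(j)\,{\rm Re}\,z_k. \tag{3}$$

Distances in phase space are measured by the Euclidean norm $\|z\|$.

We need the usual energy balance. Put $D(v)=v\Phi(v)$. From (1),

$$\frac d{dt}\frac{\|z\|^2}2=\nu\sum_jf_j-\sum_jD(v_j),\qquad \frac d{dt}\sum_j\dot x_j=F-\sum_jf_j .$$

Hence, for every motion with $z$ bounded,

$$\overline F=\frac1{N\nu}\times\Big(\text{time average of }\sum_jD(v_j)\Big). \tag{4}$$

A constant friction force only shifts the origin of $x$. After this shift, the motion is the free oscillation $z_k=\nu a_ke^{i\theta_k}$, $\dot\theta_k=\omega_k$, as long as no block sticks. The velocities are nonnegative for all phases exactly when $a$ lies in the polytope

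$$a_k\ge0,\qquad \sum_ka_k|e_k(j)|\le1\quad(j=1,\dots,N). \tag{5}$$

For $a\ne0$ in this polytope, let $S=\{k:a_k>0\}$ be the set of excited modes and let $m=|S|$. Let $J$ be the set of blocks for which equality holds in (5), and put $E_j=(|e_k(j)|)_{k\in S}$. On the torus $\mathcal T=\{z:|z_k|=\nu a_k\}$, the velocity of block $j$ is $w_j=\nu W_j$, where

$$W_j(\theta)=1+\sum_{k\in S}a_ke_k(j)\cos\theta_k=1-a\cdot E_j+\sum_{k\in S}2a_k|e_k(j)|\sin^2\frac{\theta_k-\theta^j_k}2 . \tag{6}$$

Here $\theta_k^j\in\{0,\pi\}$ is chosen so that $e_k(j)\cos\theta^j_k=-|e_k(j)|$. It follows that $0\le W_j\le2$ and that $\sqrt{W_j}$ is 1-Lipschitz in $\theta$. We write $\langle\cdot\rangle$ for the uniform average over the $m$ phases.

For $j\notin J$, $W_j$ is bounded away from zero. Suppose that $j\in J$ and that $E_j$ has no zero entry. Then (6) is a sum of $m$ squares. Taking their signed square roots as coordinates near $\theta^j$, we find that $W_j$ has near zero the probability density

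$$A_jW^{m/2-1}\big(1+O(W)\big),\qquad A_j=\frac{\prod_{k\in S}\big(a_k|e_k(j)|\big)^{-1/2}}{(2\pi)^{m/2}\,\Gamma(m/2)}. \tag{7}$$

Such a block therefore has speed of order one during a fraction $\nu^{-m/2}$ of the time. By (4), this suggests a contribution $\nu^{-1-m/2}$ to $\overline F$, however fast $\Phi$ decays. To justify this we must show that the true motion stays very close to $\mathcal T$ for all time.

## (b) Velocity-weakening friction force

Let $\omega_S=(\omega_k)_{k\in S}$. Let $\Omega$ consist of the numbers $\omega_k$, $2\omega_k$ and $\omega_k\pm\omega_{k'}$, for distinct $k,k'\notin S$. If $m=1$ and the excited eigenvector is constant, the numbers $\omega_k\pm\omega_{k'}$ are omitted. We call $a$ a *regular vertex* if three conditions hold.

**(i)** The vectors $E_j$, $j\in J$, have no zero entries and span $\mathbb R^S$. Every $e_k$ with $k\notin S$ is nonzero at some $j\in J$.

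**(ii)** For every $\epsilon>0$ there is $c_\epsilon>0$ such that

$$|n\cdot\omega_S+s|\ge c_\epsilon(1+|n|)^{-(m-1)-\epsilon} \tag{8}$$

for all $n\in\mathbb Z^m$ and $s\in\Omega$, and also for $s=0$, $n\neq0$.

**(iii)** If $\alpha<m/2$, the vector with components

$$g_k=-\sum_je_k(j)\langle W_j^{-\alpha}\cos\theta_k\rangle,\qquad k\in S,$$

is a combination of the $E_j$, $j\in J$, with strictly positive coefficients.

In (iii) we always have $a\cdot g=\sum_j\langle(1-W_j)W_j^{-\alpha}\rangle>0$, because $\langle W_j\rangle=1$ and $W^{-\alpha}$ is strictly decreasing.

**Theorem 1.** *Let $a$ be a regular vertex. Put $\beta=\min(\alpha,m/2)$ and*

$$d=\nu^{1-\gamma},\qquad\text{where}\quad \frac{2\beta}m<\gamma<\frac{2(1+\beta)}{m+1}.$$

*For all large $\nu$, every motion that starts within $d/2$ of $\mathcal T$ stays within $2d$ of $\mathcal T$ forever. Uniformly over these motions, as $\nu\to\infty$,*

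$$\overline F\sim\begin{cases}\Phi(\nu)\,\dfrac1N\displaystyle\sum_j\langle W_j^{1-\alpha}\rangle, &\alpha<1+m/2,\\[3mm] AB\,\nu^{-1-m/2}\ln\nu, &\alpha=1+m/2,\\[2mm] A\,\nu^{-1-m/2}\displaystyle\int_0^\infty v^{m/2}\Phi(v)\,dv, &\alpha>1+m/2,\end{cases} \tag{9}$$

*where $A=N^{-1}\sum_{j\in J}A_j$.*

The interval for $\gamma$ is nonempty because $\beta<m$. We call this stable regime an *$m$-mode state*.

**Proof.** We will fix a small $\kappa\in(0,1)$ with $\kappa|a|\le1/10$. Positive constants $c,C$ do not depend on $\kappa$ or $\nu$. The symbol $o(\cdot)$ refers to $\nu\to\infty$ at fixed $\kappa$, uniformly in the initial state.

*Step 1: averages over the torus.* Put $\varphi=\sum_j\langle\Phi(w_j)\rangle$ and $\mathcal D=\sum_j\langle D(w_j)\rangle$. By (7),

$$c\nu^{-\beta}\le\varphi\le C\nu^{-\beta}\ln\nu,\qquad \mathcal D\ge c\max(\nu^{1-\alpha},\nu^{-m/2}). \tag{10}$$

Moreover, $\mathcal D/(N\nu)$ has the asymptotics (9). In the first case this is dominated convergence. In the other two, the region where $W_j$ exceeds a fixed small number is negligible, and in the rest we use (7) and substitute $v=\nu W$.

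The vector with components $G_k=-\sum_je_k(j)\langle\Phi(w_j)\cos\theta_k\rangle$, $k\in S$, satisfies

$$G=\sum_{j\in J}\lambda_jE_j+o(\varphi),\qquad c\varphi\le\lambda_j\le C\varphi. \tag{11}$$

For $\alpha<m/2$ this follows from (iii), since $\nu^\alpha G\to Bg$ and $\nu^\alpha\varphi$ has a positive limit. For $\alpha\ge m/2$, (7) gives $\nu^{-\alpha}=o(\varphi)$. The weight $\Phi(w_j)$ then concentrates at $\theta^j$ for $j\in J$ and is negligible for $j\notin J$. So (11) holds with $\lambda_j=\langle\Phi(w_j)\rangle$.

*Step 2: averages over time.* Put

$$\eta=\sqrt{\kappa d/\nu},\qquad T=\nu^\tau,\qquad \frac{\gamma(m-1)}2<\tau<1+\beta-\gamma.$$

The upper bound on $\gamma$ makes this choice possible. Then $T\varphi=o(d)$, and $T\eta^{m-1+2\epsilon}\to\infty$ for small $\epsilon>0$.

Let $\chi\ge0$ be a fixed smooth bump, rescaled to have support in $|\theta|\le\eta$ and mean $\langle\chi\rangle=1$. Let $\theta(t)=\theta(0)+\omega_St$. For any integrable function $Y$, and for $s\in\Omega\cup\{0\}$,

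$$\frac1T\int_0^T(\chi*Y)(\theta(t))\,e^{ist}dt=\mathbf 1_{s=0}\langle Y\rangle+o(1)\langle|Y|\rangle . \tag{12}$$

The same holds when $Y$ is a unit point mass.

Indeed, the Fourier coefficients of $\chi*Y$ are at most $C(1+\eta|n|)^{-m-1}\langle|Y|\rangle$. Each oscillating term has time average at most $2/(T|n\cdot\omega_S+s|)$. For $|n|\le Q$, (8) shows that these frequencies are at least $cQ^{-(m-1)-\epsilon}$ from zero and from each other. The sum of the reciprocals of their moduli is thus at most $CQ^{m-1+2\epsilon}$. Summing over the shells $Q=2^i/\eta$ bounds the error by $CT^{-1}\eta^{-(m-1)-2\epsilon}\langle|Y|\rangle$, which proves (12).

Next, let $(h,H)$ be either $(\Phi,\varphi)$ or $(D,\mathcal D)$. We claim that if $v(t)\ge0$ and $|v(t)-w_j(\theta(t))|\le3d$ on $[0,T]$, then

$$\frac1T\int_0^T\big|h(v(t))-(\chi*h(w_j))(\theta(t))\big|\,dt=o(H). \tag{13}$$

Define

$$h^\sharp(w)=\sup\{|h(v)-h(w)|:\ v\ge0,\ |\sqrt v-\sqrt w|\le3\sqrt d\}.$$

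If $|\theta'-\theta(t)|\le\eta$, then $|\sqrt{v(t)}-\sqrt{w_j(\theta')}|\le\sqrt{3d}+\sqrt\nu\,\eta\le3\sqrt d$. So the integrand in (13) is at most $(\chi*h^\sharp(w_j))(\theta(t))$. By (12), it suffices to show that $\langle h^\sharp(w_j)\rangle=o(H)$.

Suppose first that $\alpha<\infty$. Then $\Phi$ is positive and continuous, with a power-law tail. Given $\epsilon>0$, there is therefore a $\Lambda$ such that $h^\sharp(w)\le\epsilon h(w)$ for $w\ge\Lambda d$. The set $w_j<\Lambda d$ has measure $O(\nu^{-\gamma m/2})=o(\nu^{-\beta})$. On it, $\Phi^\sharp\le1$ and $D^\sharp=O(d)$. Its contribution is $o(H)$ by (10), since $d\le\nu$ always and $d\le1$ when $\alpha>m/2$.

If $\alpha=\infty$, then $d\to0$, and $h$ is Lipschitz with bounded support. Thus $\langle h^\sharp(w_j)\rangle=O(\sqrt d\,\nu^{-m/2})=o(H)$. This proves (13).

*Step 3: comparison with a smaller torus.* Let $\mathcal T'=\{z:|z_k|=(\nu-\kappa d)a_k\}$, which lies within $d/10$ of $\mathcal T$. Its velocities

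$$w_j'=(\nu-\kappa d)W_j+\kappa d$$

satisfy $w_j'\ge\kappa d$ and $|w'_j-w_j|\le\kappa d$.

Let $\Delta(t)$ be the distance from $z(t)$ to $\mathcal T'$, and suppose $\Delta(0)\le d$. Let $y(t)$ be the free oscillation through the point of $\mathcal T'$ nearest to $z(0)$, with phases $\theta(t)$. Put $\xi=z-y$ and $u_j=v_j-w'_j$, so that $|u_j|\le\|\xi\|$. Since $r_jv_j=0$, we have $u_jr_j=-w_j'r_j$. Equation (3) then gives

$$\frac d{dt}\frac{\|\xi\|^2}2=-\sum_ju_jf_j\le-\sum_ju_j\Phi(v_j)-\kappa d\sum_jr_j . \tag{14}$$

In particular, $\|\xi\|$ grows at rate at most $\sum_j\Phi(v_j)$.

As long as $\|\xi\|\le2d$, we may apply (12) and (13), extending $v_j$ by $w_j$ to the rest of $[0,T]$. They bound the integral of this rate by $2T\varphi=o(d)$. Hence $\|\xi\|$ never reaches $2d$ on $[0,T]$, and

$$\int_0^T\sum_j\Phi(v_j)\,dt\le2T\varphi,\qquad \Delta(t)\le\|\xi(t)\|\le\Delta(0)+o(d). \tag{15}$$

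*Step 4: the distance decreases.* Suppose that $d/2\le\Delta(0)\le d$. We show that $\Delta(T)^2\le\Delta(0)^2-c_\nu$, where $c_\nu>0$ does not depend on the motion.

If $\int_0^T\sum_jr_j\,dt>\kappa d$, then (14) and (15) give

$$\Delta(T)^2\le\Delta(0)^2+o(d^2)-2\kappa^2d^2,$$

as required.

Otherwise the total impulse is small. By (3) and (15), $\xi$ stays within $2\kappa d$ of the free solution $\xi^0_k(t)=e^{i\omega_kt}\xi_k(0)$. Thus $|u_j-u_j^0|\le2\kappa d$, where $u_j^0=\sum_ke_k(j)\,{\rm Re}\,\xi_k^0$. Because $y(0)$ is the nearest point, $\xi_k(0)=\delta_ke^{i\theta_k(0)}$ for $k\in S$, with $\delta_k$ real. So

$$u_j^0=\sum_{k\in S}\delta_ke_k(j)\cos\theta_k(t)+q_j(t),\qquad q_j=\sum_{k\notin S}e_k(j)\,{\rm Re}\,\xi^0_k .$$

We also have $|u_j^0|\le d$. Since $v_j\ge0$,

$$u_j^0\ge-4\kappa d\qquad\text{whenever } w_j\le\kappa d. \tag{16}$$

For $j\in J$, define the weighted average

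$$[u]_j=\frac1T\int_0^T\chi(\theta(t)-\theta^j)\,u(t)\,dt .$$

On the support of this weight, $w_j\le\nu\eta^2=\kappa d$. There also $u^0_j=\mu_j+q_j+o(d)$, where $\mu_j=-\delta\cdot E_j$. Applying (12) to a point mass gives $[u_j^0]_j=\mu_j+o(d)$ and

$$\sum_{j\in J}[(u_j^0)^2]_j=\sum_{j\in J}\Big(\mu_j^2+\frac12\sum_{k\notin S}e_k(j)^2|\xi_k(0)|^2\Big)+o(d^2)\ge cd^2 .$$

The last inequality uses (i) and $\|\xi(0)\|\ge d/2$. In the case of a constant excited eigenvector, $J$ contains all blocks and their weights coincide. The terms with frequencies $\omega_k\pm\omega_{k'}$ then cancel in the sum over $j$, by orthogonality.

By (16), on the support of the weight we have $(u_j^0)^2\le d|u_j^0|\le d(u_j^0+8\kappa d)$. Consequently,

$$\mu_j\ge-5\kappa d,\qquad \sum_{j\in J}\mu_j\ge(c-C\kappa)d.$$

Write $\sum\lambda_j\mu_j=\sum\lambda_j(\mu_j+5\kappa d)-5\kappa d\sum\lambda_j$ and use (11). For small $\kappa$ this gives $-\delta\cdot G\ge c\,d\varphi$.

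Now apply (12) and (13). The contribution of $q_j$ averages out, and moving $\cos\theta_k$ inside the convolution costs a relative error $O(\eta)$. We obtain

$$\int_0^T\sum_ju^0_j\Phi(v_j)\,dt=T\big(-\delta\cdot G+o(d\varphi)\big)\ge c\,dT\varphi . \tag{17}$$

Replacing $u_j^0$ by $u_j$ changes the integral by at most $4\kappa dT\varphi$. We fix $\kappa$ small enough that this is less than half of the right side of (17). Then (14) gives $\Delta(T)^2\le\Delta(0)^2-c\,dT\varphi$.

*Step 5: iteration.* If $\Delta(0)\le d/2$, then $\Delta(T)\le0.6d$ by (15). Together with Step 4, this shows that $\Delta(nT)\le d$ for all $n$, and that eventually $\Delta(nT)\le0.6d$. By (15), the motion stays within $2d$ of $\mathcal T$. On each interval $[nT,(n+1)T]$, (12) and (13) show that $\sum_jD(v_j)$ has mean $(1+o(1))\mathcal D$. Equation (4) and Step 1 now give (9). ∎

We apply the theorem first to the train model.

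**Theorem 2.** *Let $p=2N+1$ be prime. For every divisor $m$ of $N$ and every $\alpha$, the train model has at least $N/m$ regular vertices with $m$ excited modes. For the vertex with $m=N$ constructed below, and fixed $\alpha<\infty$,*

$$\lim_{\nu\to\infty}\frac{\overline F}{\Phi(\nu)}=1+\frac{\pi^2\alpha(\alpha-1)}{32N}+O(N^{-2})\qquad(N\to\infty). \tag{18}$$

**Proof.** Label the modes by the odd numbers $k=1,3,\dots,p-2$. Then

$$e_k(j)=\frac2{\sqrt p}\sin\frac{\pi kj}p,\qquad \omega_k=2\sin\frac{\pi k}{2p}.$$

Both the modes and the blocks form complete sets of representatives of the cyclic group $(\mathbb Z/p\mathbb Z)^\times/\{\pm1\}$, which has order $N$. The function $\sigma(x)=|\sin(\pi x/p)|$ is well defined and positive on this group.

Let $H$ be the subgroup of order $m$, and let $S$ be any of its $N/m$ cosets. Take $a_k$ constant on $S$ and zero elsewhere, with the largest constant allowed by (5). The sum $\sum_{k\in S}\sigma(kj)$ depends only on the coset of $j$. So $J$ is a nonempty union of cosets.

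Put $\zeta=e^{2\pi i/p}$. Since $p\nmid m$, the numbers $\zeta,\dots,\zeta^{p-1}$ are linearly independent over $\mathbb Q(e^{2\pi i/m})$. With division in the exponents taken modulo $p$,

$$\sigma(x)=\pm\frac{\zeta^{x/2}-\zeta^{-x/2}}{2i},\qquad \omega_k=\pm(\zeta^{k/4}+\zeta^{-k/4}).$$

For (i), take the vectors $E_j$ with $j$ in one coset contained in $J$. After reordering and scaling, they form a circulant matrix with eigenvalues $\sum_{h\in H}\psi(h)\sigma(xh)$, where $x$ is fixed and $\psi$ runs over the characters of $H$. These are nonzero by the linear independence just noted. Also, no $e_k(j)$ vanishes.

For (ii), the frequencies are algebraic and linearly independent over $\mathbb Q$, a type of independence familiar for harmonic chains [13]. Schmidt's theorem [12] states the following. If $1,\alpha_1,\dots,\alpha_r$ are real algebraic numbers, linearly independent over $\mathbb Q$, then for every $\epsilon>0$ there is $c>0$ such that

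$$|n_0+n_1\alpha_1+\dots+n_r\alpha_r|\ge c\prod_{i=1}^r(1+|n_i|)^{-1-\epsilon}$$

for all nonzero integer vectors. Divide $n\cdot\omega_S+s$ by one excited frequency. The other $m-1$ excited frequencies have coefficients at most $|n|$ in modulus, and the unexcited ones at most 2. This gives (8).

For (iii), shifting phases by $\pi$ shows that $g$ depends on the eigenvectors only through $|e_k(j)|$. These numbers are unchanged by $(k,j)\mapsto(hk,h^{-1}j)$ for $h\in H$. Hence $g$ is constant on $S$, and it is positive because $a\cdot g>0$. The vector $\sum_{j\in J}E_j$ is also constant and positive, so $g$ is a positive multiple of it.

It remains to prove (18). For $m=N$, every $W_j$ has the distribution of

$$W=1+X,\qquad X=\sum_{x=1}^Nb_x\cos\theta_x,\qquad b_x=2\tan\frac\pi{2p}\,\sin\frac{\pi x}p ,$$

where $\sum b_x=1$. The odd moments of $X$ vanish. Since $b_x=O(1/N)$, we have $\langle X^4\rangle=O(N^{-2})$ and $\langle X^8\rangle=O(N^{-4})$. Also,

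$$\langle X^2\rangle=\frac p2\tan^2\frac\pi{2p}=\frac{\pi^2}{16N}+O(N^{-2}).$$

The function $\langle e^{-u(1+\cos\theta)}\rangle$ has slope $-1$ at zero, is below 1 for $u>0$, and is $O(u^{-1/2})$. It is therefore at most $(1+cu)^{-1/2}$. At least $N/2$ of the $b_x$ are $\ge 1/(2N)$, so

$$\langle e^{-uW}\rangle\le(1+cu/2N)^{-N/4}.$$

The right side decreases with $N$. Thus each negative moment

$$\langle W^{-q}\rangle=\frac1{\Gamma(q)}\int_0^\infty u^{q-1}\langle e^{-uW}\rangle\, du$$

stays bounded as $N\to\infty$.

Expand $W^{1-\alpha}$ to third order in $X$. The remainder is at most $CX^4(1+W^{-\alpha-3})$, and its mean is $O(N^{-2})$ by the Cauchy–Schwarz inequality. Hence

$$\langle W^{1-\alpha}\rangle=1+\tfrac12\alpha(\alpha-1)\langle X^2\rangle+O(N^{-2}),$$

and (9) gives (18). ∎

The train simulated in [4] has $N=200$, and $p=401$ is prime. Theorem 2 gives it at least $\sum_{m|200}200/m=465$ coexisting states, with twelve different values of $m$.

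For the BK model we can also identify the state reached from rest, which is the initial condition used in [4]. Its frequencies are given by

$$\omega_k^2=1+2l^2\Big(1-\cos\frac{\pi k}N\Big),\qquad k=0,\dots,N-1,$$

and the eigenvector $e_0$ is constant.

**Theorem 3.** *In the BK model, suppose that $2\omega_k\notin\mathbb Z$ for $1\le k<N$ and that $\alpha<\infty$. Consider motions that start with all blocks at rest and with $U(0)$ in a fixed bounded set. Uniformly over these motions, (9) holds with*

$$m=1,\qquad A=\frac1{\pi\sqrt2},\qquad \langle W_j^{1-\alpha}\rangle=\frac{2^{1-\alpha}\,\Gamma(3/2-\alpha)}{\sqrt\pi\,\Gamma(2-\alpha)}\quad(\alpha<3/2).$$

**Proof.** Excite only the uniform mode, with $a_0=\sqrt N$. Then $W_j=1+\cos\theta$ for every block. Condition (i) is clear, (ii) follows from $2\omega_k\notin\mathbb Z$, and (iii) follows from $a\cdot g>0$. The constants come from (7) and a beta integral.

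The state $x=0$, $v=0$ lies on $\mathcal T$. So the initial distance from $\mathcal T$ is at most some $R\ge1$ independent of $\nu$. If $\alpha<1/2$, choose $\gamma<1$. Then $d\to\infty$, and Theorem 1 applies directly.

Let $\alpha\ge1/2$, and write $d_*=\nu^{1-\gamma}<1$. We repeat Steps 3 and 4 for an arbitrary $d\in[d_*,2R]$, keeping the $T$ and $\chi$ that belong to $d_*$. There is an $M=M(R)$ such that

$$M^{-1}\Phi(w)\le\Phi(v)\le M\Phi(w)\qquad\text{for }|v-w|\le6R .$$

Thus (15) holds with $2MT\varphi=o(d)$ in place of $2T\varphi$. The argument is then unchanged up to (17), which now holds with $\Phi(w_j)$ in place of $\Phi(v_j)$.

By (16), $u_j^0\ge-4\kappa d$ at every zero of $w_j$ in $[0,T]$. Since $|\dot u^0_j|\le\omega_{\max}d$, we have $u_j^0\ge-5\kappa d$ within a time $\kappa/\omega_{\max}$ of these zeros. The first and last periods contribute $O(\varphi)$ to $\int\Phi(w_j)\,dt$. All other remaining times contribute $O(T\nu^{-\alpha})$. Both amounts are $o(T\varphi)$. Hence the negative parts satisfy

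$$\int_0^T\sum_j(u_j^0)^-\,\Phi(w_j)\,dt\le C\kappa\,dT\varphi .$$

We now use the inequality $u\Phi(v)\ge M^{-1}u\Phi(w)-Mu^-\Phi(w)$ with $u=u_j^0$, and then $|u_j-u_j^0|\le2\kappa d$. This gives

$$\int_0^T\sum_ju_j\Phi(v_j)\,dt\ge(c/M-CM\kappa)\,dT\varphi .$$

The right side is positive for a small $\kappa=\kappa(R)$. So Step 5 applies at every $d\in[d_*,2R]$, and eventually $\Delta\le0.6d$.

At that time, replace $d$ by $d'=\max(0.7d,d_*)$. The torus $\mathcal T'$ moves by at most $0.03d$, so the new distance is at most $d'$. Starting from $d=2R$, we reach $d_*$ after finitely many replacements. Step 5 at $d_*$ then gives (9). ∎

For each $N$, the hypothesis excludes only a discrete set of values of $l$. It holds for the parameters $N=500$, $l^2=50$ of [4]. Indeed, $2\omega_k\in\mathbb Z$ would make $\cos(\pi k/500)$ rational. By Niven's theorem, the cosine of a rational multiple of $\pi$ is rational only if it is $0$, $\pm1/2$ or $\pm1$. This forces $k=250$, and then $\omega_k=\sqrt{101}$.

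Theorem 3 fixes $N$ before $\nu\to\infty$. It is therefore compatible with the long-wavelength instability of uniform oscillations in sufficiently large systems reported in [9].

## (c) Dietrich-Scholz friction force

With the cutoffs of [4], this force equals 1 below $\nu_c$, equals $1-b\ln(v/\nu_c)$ up to $\nu_ce^{1/b}$, and vanishes beyond. Thus $\alpha=\infty$. On an $m$-mode state, (9) and an integration by parts give

$$\overline F\sim A\,\frac{b\,(e^{n/b}-1)}{n^2}\Big(\frac{\nu_c}\nu\Big)^{n},\qquad n=1+\frac m2 .$$

The macroscopic force has a power-law tail even though the mesoscopic force vanishes at high speed. For the train with $N=200$, twelve different exponents coexist, ranging from $3/2$ to $101$.

## (d) Carlson-Langer friction force

For $\Phi(v)=(1+v/\nu_c)^{-1}$ we have $\alpha=1$, so $W_j^{1-\alpha}=1$. Hence

$$\overline F/\Phi(\nu)\to1$$

on every $m$-mode state of either model, for every $\nu_c$. For the BK model, this accounts for the agreement at large pulling speed seen in [4]. For the train model, where no agreement was found, it shows that there are stable states on which the law is asymptotically reproduced.

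## (e) Schmittbuhl-Vilotte-Roux friction force

For $\Phi(v)=\min(1,\nu_c^2/v^2)$ we have $\alpha=2$ and $\int_0^\infty v^{1/2}\Phi\,dv=\frac83\nu_c^{3/2}$.

In the one-mode states of the train, $J$ consists of a single block, because $\sigma$ is injective on the group. Theorems 1 and 2 give

$$\overline F\sim\begin{cases}\dfrac{4\sqrt2}{3\pi N}\,(\nu_c/\nu)^{3/2}, &m=1,\\[3mm] A\,(\nu_c/\nu)^2\ln\nu, &m=2,\\[2mm] \dfrac1N\displaystyle\sum_j\langle W_j^{-1}\rangle\,(\nu_c/\nu)^2, &m\ge3 .\end{cases}$$

All three behaviors occur for $N=200$. The high-speed invariance suggested in [4] is thus false on the states with one or two modes. It holds up to a constant factor on the states with more modes. For $m=N$ that factor is $1+\pi^2/(16N)+O(N^{-2})$.

For the BK model started from rest, Theorem 3 gives

$$\overline F\sim\frac{4\sqrt2}{3\pi}\Big(\frac{\nu_c}\nu\Big)^{3/2},$$

independently of $N$ and of the nonresonant coupling $l$. This identifies the high-speed exponent left open in [4].

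In conclusion, scale invariance at high speed depends on the state of the chain as well as on the friction law. On an $m$-mode state the exponent $\alpha$ survives below $1+m/2$, acquires a logarithm at that value, and is replaced by $1+m/2$ above it. On the state of the train with all modes excited, every power law is reproduced exactly in the limit $\nu\to\infty$ followed by $N\to\infty$.

Some questions remain open. We have not determined which state the train reaches from rest, whether other stable states exist, or what happens when $2N+1$ is composite. We also give no numerical value for the speed beyond which the results apply, since the constant in Schmidt's theorem is ineffective.

## REFERENCES

1. R. Burridge and L. Knopoff, *Bull. Seismol. Soc. Am.* **57**, 341 (1967).
2. J. M. Carlson and J. S. Langer, *Phys. Rev. A* **40**, 6470 (1989).
3. M. de Sousa Vieira, *Phys. Rev. A* **46**, 6288 (1992).
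4. M. de Sousa Vieira and H. J. Herrmann, *Self-Similarity of Friction Laws*, arXiv:cond-mat/9312022 (1993).
5. J. Schmittbuhl, J.-P. Vilotte and S. Roux, *J. Phys. II France* **4**, 225 (1994).
6. J. Schmittbuhl, J.-P. Vilotte and S. Roux, *J. Geophys. Res.* **101**, 13911 (1996).
7. F.-J. Elmer, *J. Phys. A* **30**, 6057 (1997).
8. J. J. Thomsen and A. Fidlin, *Int. J. Non-Linear Mech.* **38**, 389 (2003).
9. J. H. E. Cartwright, E. Hernández-García and O. Piro, *Phys. Rev. Lett.* **79**, 527 (1997).
10. A. Papangelo, N. Hoffmann, A. Grolet, M. Stender and M. Ciavarella, *J. Sound Vib.* **417**, 56 (2018).
11. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, Amsterdam, 1973.
12. W. M. Schmidt, *Acta Math.* **125**, 189 (1970).
13. P. C. Hemmer, L. C. Maximon and H. Wergeland, *Phys. Rev.* **111**, 689 (1958).
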